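# The Limits of Decidability for Proximity-based Unification with Arity and Argument Mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Logic programming with uncertainty often replaces syntactic unification by unification modulo a proximity relation between symbols. In the general form of this problem, close symbols may differ in arity, and a pattern attached to each close pair says which arguments are compared. We determine which sets of patterns guarantee decidability. Over finite terms, they are exactly the sets in which no pattern ignores an argument. The problem is then in NEXPTIME, and any pattern other than an identity can make it NEXPTIME-complete. Over rational terms, only identity patterns guarantee decidability. In particular, letting constants be close to unary symbols is enough for undecidability in both settings. It also follows that satisfiability of subtyping constraints over recursive types is undecidable for a fixed finite order of constructors.

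## 1 Introduction

Flexible query answering asks a logic program to succeed when a query matches the stored information only approximately. The usual method is to declare some symbols close and to unify terms modulo that declaration. If closeness is a transitive *similarity* between symbols of equal arity, a small change to the classical algorithm suffices (Sessa 2002).

Caballero, Rodríguez-Artalejo and Romero-Díaz (2014) implemented the scheme SQCLP, whose *proximity* relations need not be transitive. They showed that similarity-based algorithms then lose solutions, and proposed unification modulo proximity as a subject for further research. Their definition keeps one restriction: close symbols have the same arity, and arguments are compared place by place. Under that restriction, Kutsia and Pau (2019) gave a complete algorithm. The block-based semantics of Julián-Iranzo and Rubio-Manzano (2015) is different and is not considered here.

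Data from different sources rarely agree on the number or order of arguments, so a second line of work removes the restriction. Aït-Kaci and Pasi (2020) treat similarity relations with injective argument maps that obey coherence conditions. Pau and Kutsia (2021) define the general framework of *fully fuzzy signatures*, where each close pair carries an arbitrary relation between its argument places. We call this relation a *pattern*. Their work is the closest to ours. Their unification algorithm assumes that patterns are *total*, so that every argument is compared with something. As far as we know, decidability without this assumption has been open, and the best lower bound has been NP-hardness (see also Pau 2022).

Related problems arise in type inference. Subtyping between terms of equal shape is decidable for recursive types (Tiuryn and Wand 1993), and so is its extension by least and greatest types (Niehren, Priesnitz and Su 2005). Typed constraint logic programming uses orders between constructors of different arities. Coquery and Fages (2003) obtained decidability for a class of such orders, the quasi-lattices. We know of no earlier answer for arbitrary finite orders and recursive types.

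This paper classifies sets of patterns, both for finite terms and for the rational terms used by Prolog systems without occurs check. We show that:

a) totality is exactly the condition for decidability over finite terms;

b) total patterns other than identities lead to NEXPTIME-completeness;

c) the restriction made in SQCLP is exactly the condition for decidability over rational terms.

The main difficulty is in (c). We have to construct constraints that are solvable at every finite depth but have no regular infinite solution.

Several devices are borrowed. Reading positions backwards is familiar from the work on subtyping just cited. Our use of cycles of symbols resembles the use of crowns by Pratt and Tiuryn (1996). The minimality argument in Lemma 3.2 is in the spirit of results on lossy machines (Mayr 2003). The two independent copies of a tiling in Subsection 5.2 follow an idea of Peterson and Reif (1979).

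Section 2 gives the definitions and the main theorem. Section 3 studies an intermediate formalism, word systems, and Section 4 transforms it into unification. Section 5 treats total patterns. Section 6 derives consequences, and Section 7 concludes.

## 2 Proximity Relations with Argument Patterns

### 2.1 Patterns and Close Terms

Signatures are finite and contain a constant. Terms are ordered trees, possibly infinite, and positions are words of positive integers. A term is *rational* if it has finitely many distinct subterms. Equivalently, the positions carrying any given symbol form a regular language. We write $[n]=\{1,\dots,n\}$. Degrees come from a lattice with extreme points $\bot\neq\top$, for example $[0,1]$.

**Definition 2.1 (Patterns).** A *pattern* consists of arities $m,n$ and a relation $\rho\subseteq[m]\times[n]$. It is *total* if every element of $[m]$ and every element of $[n]$ occurs in $\rho$. It is an *identity* if $m=n$ and $\rho$ is equality. □

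**Definition 2.2 (Proximity).** A *proximity relation* $\mathcal S$ assigns a degree to each pair of symbols, symmetrically and with $\mathcal S(f,f)=\top$. Each pair of degree other than $\bot$ has a pattern $\rho_{fg}$, where $\rho_{ff}$ is an identity and $\rho_{gf}=\rho_{fg}^{-1}$.

Given a threshold $\lambda\ne\bot$, symbols $f,g$ are *close* if $\mathcal S(f,g)\ge\lambda$. For ground terms $s,t$, we define when a position of $s$ *faces* a position of $t$:

1. The roots face each other.
2. If $p$ faces $q$ and they carry close symbols $f,g$, then $pi$ faces $qj$ for all $(i,j)\in\rho_{fg}$.

We write $s\approx_\lambda t$ if all facing positions carry close symbols. □

For finite terms this says that $\mathcal S(s,t)\ge\lambda$, where
$$\mathcal S(f(\bar s),g(\bar t))=\mathcal S(f,g)\wedge\bigwedge_{(i,j)\in\rho_{fg}}\mathcal S(s_i,t_j).$$
This is the definition of Pau and Kutsia. With identity patterns only, it is the definition used in SQCLP.

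**Example 2.1.** Matching $\mathit{book}(\mathit{Title},\mathit{Author})$ with $\mathit{novel}(\mathit{Author},\mathit{Title})$ uses a total pattern. Matching it with $\mathit{work}(\mathit{Title})$ uses a non-total one. If a unary symbol $f$ is close to a constant $c$, with the empty pattern, then every $f^n(c)$ solves $X\approx_\lambda f(X)$. So the occurs check can discard finite solutions. □

### 2.2 Unification Problems and the Main Theorem

A *unification problem* is a finite set of equations $s\approx_\lambda t$ between finite terms with variables. A *unifier* is a ground substitution satisfying all of them. Non-ground unifiers add nothing, since a variable is close only to itself and can be replaced by a constant.

Our lower bounds use relations with values in $\{\bot,\top\}$, so they hold for every lattice and threshold. For such relations we write $f\sim g$ and $s\approx t$. Lists of close pairs are understood to be closed under reflexivity and symmetry.

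**Theorem 2.1 (Classification).** Let $\mathcal A$ be a set of patterns that contains the identities and is closed under converse. An *$\mathcal A$-relation* is a proximity relation whose patterns all belong to $\mathcal A$.

1. If $\mathcal A$ contains a non-total pattern, then for some $\mathcal A$-relation unifiability is $\Sigma_1$-complete over both finite and rational terms. The hard instances differ only in one ground term, so they have a fixed number of variables.
2. If all patterns in $\mathcal A$ are total, unifiability over finite terms is in NEXPTIME for every $\mathcal A$-relation.
3. If $\mathcal A$ contains a total pattern other than an identity, then for some $\mathcal A$-relation unifiability is NEXPTIME-complete over finite terms and undecidable over rational terms.
4. If $\mathcal A$ contains only identities, unifiability over rational terms is decidable for every $\mathcal A$-relation.

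The table shows the worst case in each class.

| Patterns allowed | Finite terms | Rational terms |
|---|---|---|
| Identities only | decidable | decidable |
| Total, not only identities | NEXPTIME-complete | undecidable |
| Some non-total pattern | undecidable | undecidable |

Items 1 and 3 are the main contributions. Decidability in item 2 is essentially due to Pau and Kutsia, and item 4 follows the known method for structural subtyping.

Membership in $\Sigma_1$ always holds. Finite and rational substitutions can be enumerated, and checking one involves only finitely many pairs of subterms.

## 3 Word Systems

### 3.1 Rules and Solutions

**Definition 3.1 (Word systems).** Fix a finite alphabet $\Gamma$ and finitely many unary predicates on words. Under an interpretation of the predicates, the *history* of a word $w$ lists its letters together with the predicate values at all prefixes of $w$, including $\varepsilon$ and $w$. A *property* is a regular set of histories.

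A *rule* is given by two properties $N,G$ and reads:

> Every word with property $N$ has a proper suffix with property $G$.

The suffix is judged by its own history. A *word system* is a finite set of rules. A *solution* on $\Gamma^*$ or on $\Gamma^{\le d}$ is an interpretation satisfying the rules for all words of that set. It is *regular* if every predicate is a regular language. □

Taking $G=\emptyset$ forbids $N$, so rules can impose any regular condition on histories. A condition relating $w$ and $wa$ is always read as a rule about $wa$. Restricting a solution to $\Gamma^{\le d}$ gives a solution.

### 3.2 A System that Simulates a Machine

Let $F$ be a partial function $\Gamma^3\to\Gamma$, and let $\square\in\Gamma$ be a blank. For $|w|\ge3$, write $F(w)$ for its value on the first three letters of $w$. Let $\mathrm{next}(w)$ be $wF(w)$ without its first letter. Call a word $v$ of length at least 3 *bounded* if, for some $n\ge0$, all iterates of $\mathrm{next}$ on $v\square^n$ are defined.

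**Lemma 3.1.** For some $\Gamma$ and $F$, the set of bounded words is $\Sigma_1$-hard.

*Proof.* Take a deterministic Turing machine with a one-way tape and a $\Sigma_1$-complete halting set. We may assume that it never falls off the left end, stays in place forever after halting, and visits infinitely many cells if it does not halt.

Write configurations as rows beginning with a border letter $\vdash$, with the state attached to the scanned cell. Let $F$ give the next content of a cell from its left neighbour, itself and its right neighbour. It keeps $\vdash$ unchanged and treats $\vdash$ as a neighbour without a head. It is undefined when the head is about to move right onto $\vdash$.

Let $v$ be $\square$ followed by the initial row, with at least one tape cell. Iterating $\mathrm{next}$ on $v\square^n$ writes the successive rows, all of the same length, one letter at a time. It goes on forever exactly when the head stays inside the row. This happens for some $n$ exactly when the machine halts. □

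The system $W_1$ has predicates $E,P,I,R$ and the following rules.

- **M1.** $P(w)$ implies $E(wa)$ for every letter $a$.
- **M2.** If $E(w)$, then $P$ holds at a proper suffix of $w$.
- **M3.** $I(w)$ implies $I(w\square)$.
- **M4.** $I(w)$ and $P(w)$ together imply $R(w)$. Also, $R(w)$ implies that $P(w)$ holds and $F(w)$ is defined.
- **M5.** If $R(w)$, then $R$ holds at a proper suffix of $wF(w)$.

**Lemma 3.2.**

1. If $v$ is bounded, then for some $d>|v|$ there is a solution of $W_1$ on $\Gamma^{\le d}$ in which $I(v)$ holds and $E$ holds exactly at length $d$.
2. Suppose that, in a solution on $\Gamma^{\le d}$, $E$ holds at some word of length $d$ and at no shorter word. Then $E$ holds at all words of length $d$. If also $|v|<d$ and $I(v)$, then $v$ is bounded.

*Proof.* For item 1, choose $n$ witnessing boundedness and put $d=|v|+n+1$. Let $I$ hold on $v\square^*$, $P$ at length $d-1$, $E$ at length $d$, and $R$ on the iterates of $v\square^n$. All rules hold.

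For item 2, M2 gives $d\geq1$, and M1 shows that $P$ fails at all words shorter than $d-1$. If $E(aw)$ with $|aw|=d$, the suffix supplied by M2 must therefore be $w$. Then M1 gives $E(wa')$ for every letter $a'$. Repeating this step $d$ times gives $E$ at every word of length $d$, and hence $P$ at every word of length $d-1$.

By M3 and M4, $R$ holds at $v\square^{d-1-|v|}$. Whenever $R(w)$ with $|w|=d-1$, the value $F(w)$ is defined. The suffix supplied by M5 satisfies $P$, so it has length $d-1$ and equals $\mathrm{next}(w)$. Thus all iterates are defined. □

### 3.3 A System without Regular Solutions

The system $W_1$ says nothing about the machine if $E$ never holds. Finite terms will exclude that possibility automatically. For rational terms we need a second system $W_2$.

Its alphabet is $\Delta\cup\{\#\}$, where $\Delta=\{\mathtt a,\mathtt b,\mathtt c\}$. The letter $\#$ separates a word into *blocks* from $\Delta^*$. Write $w=uy$, where $u$ ends in $\#$ and $y$ is the last block. A predicate *has fired* at $w$ if it holds at $uy'$ for some prefix $y'$ of $y$. It *has fired earlier* if $y'$ can be chosen proper. For $x\in\mathtt b^*\mathtt c^*$, let $\mu(x)$ be its number of $\mathtt b$'s.

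We use three kinds of words. Here $x,x_0,y\in\Delta^*$ and $x_1,\dots,x_r\in\mathtt b^*\mathtt c^*$.

- A *clock word* has the form $\#x\#y$.
- A *chain word of rank $r\ge1$* has the form $\#x_r\cdots\#x_1\#x_0\#y$.
- A *probe of rank $r\ge2$* has the form $\#\mathtt a^j\#x_r\cdots\#x_1\#x_0\#y$, where $j\ge1$ and $x_r$ contains a $\mathtt c$.

We also use the languages
$$L_1=\Delta^+\#\Delta^*,\qquad L_2=\mathtt a^+\#(\mathtt b^*\mathtt c^*\#)^+\Delta^*\#\Delta^*.$$

The predicates are $C,C',T,S,H_1,H_2$. The aim is to force $C(\#x\#y)$ to mean $|x|=|y|$. The rules are as follows.

- **C1.** None of $C,T,S$ holds at a word where it has fired earlier.
- **C2.** If $w$ contains at least three $\#$'s, then $C'(w)$ equals the value of $C$ at the unique suffix of $w$ that is a clock word.
- **C3.** $H_i$ holds only inside $L_i$. If $H_i(we)$ with $e\in\Delta$, then $H_i$ holds at a proper suffix of $w$.
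- **C4.** If $C$ has not fired at a clock word, then $H_1$ holds at a proper suffix of it.
- **C5.** Let $w=\#x_1\#x_0\#y$ be a chain word. If $C$ has fired earlier at $\#x_1\#x_0$, and $C(\#x_0\#y)$ holds, then $T$ has fired earlier at $w$.
- **C6.** Call a probe *linked* if $C(\#\mathtt a^j\#x_r)$ and $C(\#x_r\#\mathtt b^{\mu(x_{r-1})})$ hold. For every linked probe $w$ of rank $r$:
  - (i) If $S$ has not fired at $w$, then $H_2$ holds at a proper suffix of $w$.
  - (ii) If $S(w)$, then $T$ holds at a suffix that is a chain word of rank $i\not\equiv r\pmod2$.
  - (iii) If $S(w)$, then $T$ has fired earlier at a suffix that is a chain word of rank $i\equiv r\pmod2$.

These conditions fit Definition 3.1. Condition C2 amounts to two rules, one for each truth value. In C3, the rule asks for a proper suffix $w'e$ of $we$ whose history shows $H_i(w')$. Every value of $C$ mentioned in C5 or C6 is the value of $C$ or $C'$ at a prefix of $w$ that a finite automaton can locate. Finally, C6(ii) and C6(iii) each give one rule per parity.

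**Theorem 3.1.** The system $W_2$ has a solution on all words. In every such solution,
$$C(\#x\#y)\iff|x|=|y|\qquad(x,y\in\Delta^*).$$
In particular, no such solution is regular.

*Proof.*

*A solution exists.* Let $y$ denote the last block, and interpret the predicates as follows:

- $C$ holds at a clock word when $|y|=|x|$.
- $T$ holds at a chain word of rank $r$ when $|y|=\mu(x_r)$.
- $S$ holds at a probe when $|y|=j$.
- $H_i$ holds at a word of $L_i$ when its last block is shorter than its first.

These predicates are false elsewhere, and $C'$ is defined by C2. Rule C1 is clear. For C3, C4 and C6(i), take the suffix obtained by deleting the first letter. In C5 the premises give $\mu(x_1)\le|x_1|<|x_0|=|y|$, as required.

A linked probe satisfies $\mu(x_r)<|x_r|=j=\mu(x_{r-1})$. Its chain suffixes of ranks $r-1$ and $r$ therefore witness C6(ii) and C6(iii), respectively.

*Upper bounds in an arbitrary solution.* If a word and a proper suffix of it both belong to $L_i$, the suffix starts inside the first block. For $L_2$, this is because an $\mathtt a$ outside the first block is followed by at most one $\#$. By C3 and induction on the length of the last block, $H_i(w)$ implies that the last block of $w$ is shorter than its first.

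Fix $\gamma\in\Delta^\omega$. For $Z\in\{C,T,S\}$ and a word $u$ ending in $\#$, let $Z\langle u\rangle$ be the length of the prefix $y$ of $\gamma$ such that $Z(uy)$. This prefix is unique by C1. Put $Z\langle u\rangle=\infty$ if there is none. Rules C4 and C6(i) give
$$C\langle\#x\#\rangle\le|x|,\qquad S\langle\#\mathtt a^ju\rangle\le j,\tag{1}$$
the second whenever $\#\mathtt a^ju$ is a linked probe.

*The clock is exact.* Suppose the first inequality in (1) is strict for some block and some $\gamma$. Choose such a block $x_0$ of least length, fix a corresponding $\gamma$, and put $t_0=C\langle\#x_0\#\rangle<|x_0|$. By minimality,
$$C(\#x\#y)\iff|x|=|y|\qquad\text{whenever }|x|\le t_0.\tag{2}$$

We construct blocks $x_1,x_2,\dots$ such that, with
$$u_r=\#x_r\cdots\#x_1\#x_0\#,\qquad t_r=T\langle u_r\rangle,$$
we have $\mu(x_r)=t_{r-1}$ and $t_r<t_{r-1}$ for all $r\ge1$. This infinite descent will be the contradiction.

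Take $x_1=\mathtt b^{t_0}$. Since $t_0<|x_0|$, (2) shows that $C$ has fired earlier at $\#x_1\#x_0$. Rule C5 gives $t_1<t_0$.

For $r\ge2$, take
$$x_r=\mathtt b^{t_{r-1}}\mathtt c^{\,t_{r-2}-t_{r-1}},\qquad j=t_{r-2}.$$
Then $1\le j=|x_r|=\mu(x_{r-1})\le t_0$, so the probes $\#\mathtt a^ju_ry$ are linked by (2). By (1), the number $s=S\langle\#\mathtt a^ju_r\rangle$ is at most $t_{r-2}$.

Rule C6(ii) gives $s=t_i$ for some $1\le i<r$ of parity opposite to $r$. For $i\le r-3$ we have $t_i>t_{r-2}\ge s$. Hence $s=t_{r-1}$.

Rule C6(iii) gives $t_i<s$ for some $1\le i\le r$ of the same parity as $r$. For $i\le r-2$ we have $t_i>t_{r-1}=s$. Hence $i=r$, and $t_r<t_{r-1}$.

This completes the construction and proves exactness. Consequently $C\cap\#\mathtt b^*\#\mathtt b^*=\{\#\mathtt b^n\#\mathtt b^n:n\ge0\}$, which is not regular. □

## 4 Undecidability by Transformation

We first transform word systems into unification over one particular relation. A second transformation then handles an arbitrary non-total pattern.

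### 4.1 Transforming Word Systems into Unification Problems

Let $W$ consist of the rules of $W_1$ and $W_2$. We identify the four letters of $W_2$ with letters of $\Gamma$, enlarging $\Gamma$ if necessary, and apply the rules of $W_2$ only to words over those letters. Write $\Gamma=[k]$.

Choose deterministic automata for the properties in the rules. The *state* of a word consists of its predicate values and the states these automata reach on its history. We obtain a finite set $Q$, subsets $Q_0,N_j,G_j\subseteq Q$, and relations $\delta_a\subseteq Q^2$. Solutions of $W$ correspond to labellings $\ell$ of words by states such that:

- $\ell(\varepsilon)\in Q_0$ and $(\ell(w),\ell(wa))\in\delta_a$;
- if $\ell(w)\in N_j$, then $\ell(w')\in G_j$ for a proper suffix $w'$ of $w$.

Call a state *final* if $E$ is true in it. Choose an integer $h\geq k+2$ that is at least the number of rules.

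**Definition 4.1 (The relation $\mathcal S_0$).** Every symbol is a constant or has arity $k$. Patterns are identities between equal arities and empty otherwise. Thus $s\approx t$ means that $s$ and $t$ carry close symbols at every common position. There are four groups of symbols.

1. *Frame symbols.* For $e\in\mathbb Z_{2h}$ there are a $k$-ary symbol $\mathsf k_e$ and a constant $\dot{\mathsf k}_e$. Two frame symbols are close when their indices differ by at most one.
2. *Data symbols.* For $q\in Q$ and $0\le s<h$ there is a symbol $q^s$ of *sort* $s$, which is a constant exactly when $q$ is final. It is close to the frame symbols of its own arity with indices $s$ and $s+h$. In addition, $q^1\sim q^s$ for every $s$, and $q^{a+1}\sim r^0$ whenever $(q,r)\in\delta_a$.
3. *Mask symbols.* For rule $j$ there are a $k$-ary symbol $\mathsf m_j$ and a constant $\dot{\mathsf m}_j$. Both are close to all frame symbols with indices $j$ and $j+3$. In addition, $\mathsf m_j\sim q^0$ when $q\notin N_j$, and $\dot{\mathsf m}_j\sim q^0$ when $q\in G_j\setminus N_j$.
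4. *Input symbols.* The constant $\mathsf{any}$ is close to every $q^0$. For non-final $q$, the symbol $q^0$ is also close to the $k$-ary symbol $\mathsf{go}$, to the $k$-ary symbol $\mathsf{start}$ if $q\in Q_0$, and to the constant $\mathsf{init}$ if $I$ is true in $q$. □

Since $h\ge4$, two frame indices determine what can be close to frame symbols with both indices:

- Indices $e-1,e+1$ allow only frame symbols of index $e$.
- Indices $s,s+h$ allow only data symbols of sort $s$.
- Indices $j,j+3$ allow only $\mathsf m_j$ and $\dot{\mathsf m}_j$.

We represent a word $w$ by the reversed position $w^R$. The ancestors of this position represent the proper suffixes of $w$. Let $t_v$ be the ground term with $\mathsf{go}$ at every proper prefix of $v^R$, $\mathsf{init}$ at $v^R$, and $\mathsf{any}$ at its other positions.

The problem $U_v$ has variables $K_e,X_s,M_j$ and the following equations, for all $e,s,j$:
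$$K_e\approx\mathsf k_{e'}(K_{e'},\dots,K_{e'})\qquad(e'=e\pm1),\tag{3}$$
$$X_s\approx K_s,\quad X_s\approx K_{s+h},\quad M_j\approx K_j,\quad M_j\approx K_{j+3},\tag{4}$$
$$X_1\approx X_s,\quad X_0\approx\mathsf{start}(X_2,\dots,X_{k+1}),\quad X_0\approx M_j,\tag{5}$$
$$X_0\approx t_v.\tag{6}$$

**Theorem 4.1.** The following statements are equivalent:

1. $v$ is bounded.
2. $U_v$ has a finite unifier.
3. $U_v$ has a rational unifier.

*Proof.* The implication from 2 to 3 is immediate. We prove the other two.

[1 ⇒ 2] Combine the solution of Lemma 3.2(1) with the restriction to $\Gamma^{\le d}$ of the solution in Theorem 3.1. Let $\ell$ be the resulting labelling.

Take $K_e$ and $X_s$ to be complete trees of depth $d$. Label $K_e$ with frame symbols of index $e$, and put $\ell(w)^s$ at position $w^R$ of $X_s$.

The positions of $M_j$ are the $w^R$ such that $|w|\le d+1$ and no proper suffix of $w$ has a state in $G_j$. Such a position carries $\dot{\mathsf m}_j$ if $|w|=d+1$ or $\ell(w)\in G_j$, and $\mathsf m_j$ otherwise. At a position common to $M_j$ and $X_0$, rule $j$ ensures $\ell(w)\notin N_j$. Hence $X_0\approx M_j$.

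The other equations follow directly from Definition 4.1, using $|v|<d$ and $I(v)$ for (6).

[3 ⇒ 1] Identify the variables with their values in a rational unifier. Let $d$ be the least depth of a leaf in any $K_e$ or $X_s$, with $d=\infty$ if there is none. All these trees contain every position of length at most $d$. We consider only such positions.

Every symbol of $K_e$ is a frame symbol of index $e$. At the root, this follows from (3). At a position $ap$, the symbol is close to those at $p$ in $K_{e-1}$ and $K_{e+1}$, so induction applies. By (4), $X_s$ carries symbols of sort $s$, and $M_j$ carries mask symbols for rule $j$ wherever it is defined.

By (5), all the $X_s$ carry the same state $\ell(w)$ at $w^R$. The equation with $\mathsf{start}$ gives $\ell(\varepsilon)\in Q_0$. It also compares position $(wa)^R$ of $X_0$ with position $w^R$ of $X_{a+1}$, so $(\ell(w),\ell(wa))\in\delta_a$.

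If $\ell(w)\in N_j$, no mask symbol for rule $j$ is close to $\ell(w)^0$. Thus $w^R$ is not a position of $M_j$, and one of its ancestors is a leaf of $M_j$. That ancestor represents a proper suffix with state in $G_j$. So $\ell$ is a solution of $W$.

If $d=\infty$, rationality of $X_0$ makes this solution regular, contradicting Theorem 3.1. Therefore $d$ is finite. By (4), a leaf of $K_e$ at depth $d$ forces a leaf of $X_{e\bmod h}$ at the same position. Hence $E$ holds at some word of length $d$ and at no shorter word.

By Lemma 3.2(2), $E$ holds at every word of length $d$. Equation (6) forbids $E$ at every suffix of $v$ of length at most $d$, so $|v|<d$. It also gives $I(v)$. The same lemma now shows that $v$ is bounded. □

### 4.2 Passing to an Arbitrary Non-total Pattern

*Proof of Theorem 2.1(1).* After taking the converse if necessary, $\mathcal A$ contains a pattern $\rho\subseteq[m]\times[n]$ in which some $i\in[m]$ does not occur.

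Replace each $k$-ary symbol $f$ of $\mathcal S_0$ by an $m$-ary symbol $\hat f$, and each constant $c$ by an $n$-ary symbol $\hat c$. Keep the same close pairs. Use $\rho$ for pairs $(\hat f,\hat c)$ and identities within each of the two groups. Add a constant $o$ and a $k$-ary symbol $\langle\cdots\rangle$, each close only to itself.

Encode terms by leaving variables unchanged and putting
$$\mathrm{enc}(c)=\hat c(o,\dots,o),\qquad \mathrm{enc}(f(\bar t))=\hat f(o,\dots,\langle\mathrm{enc}\,\bar t\rangle,\dots,o),$$
with the tuple in place $i$. Encoding preserves closeness, because $\rho$ compares only occurrences of $o$.

To decode, fix an old constant $z$. A term with root $\hat c$ decodes to $c$. A term with root $\hat f$ decodes to $f(\mathrm{dec}\,\bar t)$ if its $i$-th argument is $\langle\bar t\rangle$, and to $f(z,\dots,z)$ otherwise. All other terms decode to $z$.

Decoding also preserves closeness. Indeed, if two close terms both have roots from the first group, their $i$-th arguments are close, so either both are tuples or neither is. The other cases are immediate.

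Both maps preserve finiteness and rationality. They transfer unifiers between $U_v$ and its encoding, since
$$\mathrm{enc}(t\sigma)=\mathrm{enc}(t)(\mathrm{enc}\,\sigma),\qquad \mathrm{dec}(\mathrm{enc}(t)\sigma)=t(\mathrm{dec}\,\sigma).$$
Lemma 3.1 and Theorem 4.1 give $\Sigma_1$-hardness. Only the encoding of $t_v$ depends on $v$. □

## 5 Total Patterns

### 5.1 Upper Bounds

*Proof of Theorem 2.1(2).* With total patterns, close finite terms have equal height. This follows by induction, since every argument on either side is close to an argument on the other.

Let $\sigma$ be a finite unifier. Let $B$ be the set of heights of the terms $u\sigma$, where $u$ ranges over the non-variable subterms of the problem. Fix a constant $o$. For $t=f(\bar t)$, define $\phi(t)=f(\phi\,\bar t)$ if the height of $t$ belongs to $B$, and $\phi(t)=o$ otherwise.

Close terms have equal height, so $\phi$ preserves every $\approx_\lambda$. By the choice of $B$, we also have $\phi(u\sigma)=u(\phi\,\sigma)$ for every subterm $u$ of the problem. Hence $\phi\,\sigma$ is a unifier.

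The original heights decrease strictly along a branch, so the new terms have height at most $|B|$. They can be guessed and checked in exponential time. □

*Proof of Theorem 2.1(4).* Replace every symbol by one fixed symbol of its arity. Close terms become equal. Compute an ordinary most general unifier $\theta$ of the resulting equations over rational terms, and reject if there is none.

Given any unifier $\sigma$ of the original problem, cut $X\sigma$ at the variable positions of $X\theta$ and put a fixed constant there. The two sides of each equation are cut at the same positions, so the result is still a unifier.

It remains to label known regular sets of positions by symbols of the right arities. Apart from conditions at finitely many positions, the equations compare $X$ at $up$ with $Y$ at $p$, for finitely many triples $(X,u,Y)$ and all $p$. On reversed positions, this is a monadic second-order condition on the infinite tree. Its satisfiability is decidable, and a satisfiable condition has a regular solution (Rabin 1969, 1972). □

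### 5.2 Lower Bounds

Fix a total pattern $\rho\subseteq[m]\times[n]$ other than an identity. After taking the converse if necessary, one of two cases holds:

- **(A)** Two places $i\ne i'$ are related to the same place $j$. Put $J=\{i,i'\}$.
- **(B)** $\rho$ is a permutation. Let $J$ be a cycle of length at least two, and choose $i\in J$.

**Definition 5.1 (The relation $\mathcal S_\rho$).** There are frame symbols $\mathsf k_e$ for $e\in\mathbb Z_{12}$, with $\mathsf k_e\sim\mathsf k_{e+1}$. Data symbols have sorts $0,\dots,5$, and those of sort $s$ are close to $\mathsf k_s$ and $\mathsf k_{s+6}$.

For $s\neq4$, sort $s$ consists of two bits $0^s,1^s$. Sort 4 consists of the triples $(\beta_1,\beta_2,\beta_3)$ with $\beta_3=\neg(\beta_1\wedge\beta_2)$. The remaining close pairs are:

- $\beta^0\sim\beta^s$ for $s=1,2,3,5$;
- $(\beta_1,\beta_2,\beta_3)\sim\beta_s^s$ for $s=1,2,3$;
- in case (B) only, $\beta^1\sim\beta^5$.

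Sort 5 has arity $n$, and all the other symbols have arity $m$. The pattern is $\rho$ from $\beta^0$ to $\beta^5$, and in case (A) also from frame symbols to sort 5. Apart from their converses, all other patterns are identities.

Finally, every symbol has a constant *twin*. Two twins are close exactly when their originals are. □

Fix $N\in\mathbb N\cup\{\infty\}$. A *plan* assigns a sort to every position in $[m]^{\le N}$. It is given by a finite automaton reading positions from the root, whose states also record the depth if $N$ is finite. In case (A), we use only plans in which the sort depends on the depth alone, and read them level by level.

**Lemma 5.1.** Equations of size linear in the automaton can require exactly that a variable $Y$ be a complete term of depth $N$ whose sorts follow a given plan.

*Proof.* Let a state $\nu$ have sort $s_\nu$ and successors $\nu_1,\dots,\nu_m$. For $e\in\mathbb Z_{12}$ and $e'=e\pm1$, impose
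$$K_{\nu,e}\approx\mathsf k_{s_\nu+e'}(K_{\nu_1,e'},\dots,K_{\nu_m,e'}).$$
At depth $N$, use the twin without arguments.

The only symbol close to both $\mathsf k_{e-1}$ and $\mathsf k_{e+1}$ is $\mathsf k_e$. By induction on positions, these equations have a unique solution: $K_{\nu,e}$ is the plan read from $\nu$, with each sort $s$ replaced by $\mathsf k_{s+e}$.

For the initial state $\nu$, add $Y\approx K_{\nu,0}$ and $Y\approx K_{\nu,6}$. The symbols close to both $\mathsf k_s$ and $\mathsf k_{s+6}$ are exactly those of sort $s$. In case (B), these comparisons use identity patterns, which proves the claim. In case (A), facing positions have equal depth, and totality makes every position of $Y$ face a position of each frame. The claim follows because the plan depends only on depth. □

A complete term of depth $N$ and constant sort 0 is a *bit tree*. We regard it as a Boolean function on $[m]^{\le N}$. Two bit trees are close exactly when they are equal.

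**Lemma 5.2.** Equations with auxiliary variables can impose each of the following conditions on bit trees.

1. $X$ is the characteristic function of a given regular language.
2. $X_3=\neg(X_1\wedge X_2)$ at every position.
3. Declare either the odd or the even places of words to be *free*. Then $X(w)=X(w')$ whenever $w,w'$ have equal length, agree outside the free places, and have letters from $J$ in all free places.

The equations for items 1 and 2 are satisfiable whenever the condition holds. Those for item 3 are satisfiable whenever $X$ does not depend on the letters in free places. The auxiliary terms can be chosen rational if the bit trees are.

*Proof.* For item 1, use a bit tree $X_\nu$ of the appropriate depth for each automaton state, and impose $X_\nu\approx\beta_\nu^0(X_{\nu_1},\dots,X_{\nu_m})$. Here $\beta_\nu$ records acceptance, and twins are used at depth $N$.

For item 2, take $Y_s$ of constant sort $s$ for $s=1,2,3$, and $Z$ of constant sort 4. Impose $X_s\approx Y_s$ and $Y_s\approx Z$.

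For item 3, call a node free if its outgoing letter occupies a free place.

In case (A), let $Y$ have sort 5 at free nodes and sort 0 elsewhere, and impose $X\approx Y$. The positions $w,w'$ face the same position of $Y$, obtained by putting $j$ in every free place. So their bits agree.

In case (B), let $Y$ have sort 5 at those free nodes whose earlier free letters are all $i$, and sort 0 elsewhere. Take $Z$ of constant sort 1 and impose
$$X\approx Z,\qquad Z\approx Y,\qquad X\approx Y.$$
The first two equations give $Y(w)=X(w)$. The third gives $Y(w)=X(\psi(w))$, where $\psi$ applies $\rho^{-1}$ to each free letter of $w$ whose earlier free letters are all $i$.

Regard $J$ as a set of digits, with $\rho^{-1}$ as cyclic successor and $i$ as the largest digit. On the free letters, $\psi$ adds one with carry. It is therefore transitive on $J^t$ for each $t$, which gives $X(w)=X(w')$.

Conversely, suppose $X$ ignores the free letters. Give each position of an auxiliary term the bit that $X$ has for the same length and non-free letters. Facing positions agree on both, so all equations hold. All these constructions preserve regularity. □

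We use two standard facts about tiling with horizontal and vertical matching conditions and a prescribed tile at the origin. Both come from the usual encoding of computations (see van Emde Boas 1997).

- Given the tiles and $t$ in unary, tileability of the square of side $2^t$ is NEXPTIME-complete.
- No algorithm separates tile sets that fail to tile some square from those with an *eventually constant* tiling of $\mathbb N^2$. This means that, for some $B$, the tile at $(x,y)$ equals the tile at $(\min(x,B),\min(y,B))$.

For the second fact, let accepting configurations repeat forever and give rejecting configurations no next row. Acceptance and rejection are recursively inseparable.

*Proof of Theorem 2.1(3).* Name two letters of $J$ as 0 and 1. A word over them of length $4l$, with $l\ge1$, codes two cells of the square of side $2^l$. Its odd places hold the interleaved binary coordinates of the first cell, and its even places hold those of the second. Fixed finite automata recognize when the cells are equal, when they are horizontal or vertical neighbours, and when the first is the origin.

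For each tile $\tau$, take bit trees $A_\tau,B_\tau$. Apply Lemma 5.2(3) with even places free for $A_\tau$ and odd places free for $B_\tau$. Using items 1 and 2 of that lemma, require the following at every code word:

- Exactly one $A_\tau$ and exactly one $B_\tau$ hold.
- Equal cells receive equal tiles.
- Neighbouring cells receive matching tiles.
- If the first cell is the origin, it receives the prescribed tile.

In a solution, for each $l$ with $4l\le N$, the tile selected by $A$ depends only on the first cell, and the tile selected by $B$ only on the second. The requirements make these two functions the same valid tiling of the square of side $2^l$.

Conversely, a tiling defines $A_\tau$ and $B_\tau$ on all words whose length is a positive multiple of four, by reading every letter other than 1 as 0. Make them false at other lengths. Each ignores its free letters, so all the equations are satisfiable.

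For $N=4t$, the problem has polynomial size and has a finite unifier exactly when the square of side $2^t$ is tileable. Together with item 2 of the theorem, this gives NEXPTIME-completeness.

For $N=\infty$, an eventually constant tiling gives regular $A_\tau,B_\tau$, and hence a rational unifier. If some square cannot be tiled, there is no unifier. Rational unifiability is therefore undecidable. □

## 6 Consequences for Goal Solving and Type Inference

Theorem 2.1(1) limits every extension of SQCLP by non-total patterns. No sound procedure can both find a unifier whenever one exists and terminate on all unification problems. Weakening completeness to a flexible notion does not help, as long as solvable goals must receive an answer. There is also no computable bound on the height of the smallest finite unifier.

Transitivity on symbols does not restore decidability by itself. Some condition on the patterns, such as those imposed by Aït-Kaci and Pasi, is needed.

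**Corollary 6.1.** Unifiability over finite and over rational terms is undecidable for some similarity relation with patterns.

*Proof.* Add two initial arguments to every symbol of $\mathcal S_0$, and make all these symbols similar to one another. Add constants $0,1$, each similar only to itself. If $f\sim g$ in $\mathcal S_0$, their pattern compares all common places with themselves. Otherwise it is $\{(1,1),(1,2),(2,1)\}$.

Encode $f(\bar t)$ as $f(0,1,\mathrm{enc}\,\bar t)$. This preserves closeness. Call a term *good* if its first two arguments are $0,1$.

Suppose a good term with root $f$ is close to a term with root $g$. Then $f\sim g$ in $\mathcal S_0$, since otherwise the first argument of the second term would be close to both 0 and 1. It follows that the second term is also good.

Decode good terms recursively by deleting their first two arguments, and send other terms to a fixed constant. This preserves closeness, so unifiers transfer in both directions as in Subsection 4.2. □

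Now consider covariant type constructors under a partial order in which a smaller constructor has at least as many arguments. Put $s\le t$ when the constructor of $s$ is at most that of $t$ at every common position. This is a partial order on types, analogous to width subtyping of records. Recursive types are the rational terms.

**Corollary 6.2.** For some finite order of constructors with no chain of three elements, satisfiability of subtyping constraints over recursive types is undecidable.

*Proof.* Start with the symbols of $\mathcal S_0$ as incomparable constructors. For each close pair $f\ne g$, add a constructor below exactly $f$ and $g$, with the larger of their arities.

For terms over the old symbols, $s\approx t$ holds exactly when they have a common subtype. Given $s\approx t$, build one on the union of their positions, using the new constructor wherever their symbols differ. It is rational if $s,t$ are. Conversely, a common subtype contains all their common positions, and its constructors there witness closeness.

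Replace each equation $s\approx t$ of $U_v$ by $Z\le s$ and $Z\le t$, with a fresh variable $Z$. A solution may use new constructors in the values of the original variables. Replace each such constructor by an old one above it with the same arity. This preserves the inequalities, since the original variables occur only on their right-hand sides. The constraints are therefore satisfiable exactly when $U_v$ has a rational unifier, and Theorem 4.1 applies. □

## 7 Conclusions

We have determined which argument patterns guarantee decidable proximity-based unification. Over finite terms, the totality assumption of Pau and Kutsia cannot be relaxed for even one pattern. Over rational terms, the same holds for the identity patterns of SQCLP. The key step for rational terms is that a word system can force an exact comparison of unbounded lengths, although its rules only ask for the existence of some suffix.

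The classification concerns sets of patterns. An individual relation may be much easier than the worst case in its class. Natural questions that remain are:

a) which structural conditions on individual relations with non-total patterns give decidability;

b) how few variables suffice for undecidability;

c) whether every non-total pattern also leads to undecidability when arbitrary infinite terms are allowed.

## References

Aït-Kaci, H. and Pasi, G. 2020. Fuzzy lattice operations on first-order terms over signatures with similar constructors: A constraint-based approach. *Fuzzy Sets and Systems* 391.

Caballero, R., Rodríguez-Artalejo, M. and Romero-Díaz, C. A. 2014. A transformation-based implementation for CLP with qualification and proximity. *Theory and Practice of Logic Programming* 14(1). arXiv:1009.1976.

Coquery, E. and Fages, F. 2003. Subtyping constraints in quasi-lattices. In *FSTTCS 2003*.

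Julián-Iranzo, P. and Rubio-Manzano, C. 2015. Proximity-based unification theory. *Fuzzy Sets and Systems* 262.

Kutsia, T. and Pau, C. 2019. Solving proximity constraints. In *LOPSTR 2019*.

Mayr, R. 2003. Undecidable problems in unreliable computations. *Theoretical Computer Science* 297.

Niehren, J., Priesnitz, T. and Su, Z. 2005. Complexity of subtype satisfiability over posets. In *ESOP 2005*.

Pau, C. 2022. *Symbolic Techniques for Approximate Reasoning*. Ph.D. thesis, Johannes Kepler University Linz.

Pau, C. and Kutsia, T. 2021. Proximity-based unification and matching for fully fuzzy signatures. In *FUZZ-IEEE 2021*.

Peterson, G. L. and Reif, J. H. 1979. Multiple-person alternation. In *FOCS 1979*.

Pratt, V. and Tiuryn, J. 1996. Satisfiability of inequalities in a poset. *Fundamenta Informaticae* 28.

Rabin, M. O. 1969. Decidability of second-order theories and automata on infinite trees. *Transactions of the American Mathematical Society* 141.

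Rabin, M. O. 1972. *Automata on Infinite Objects and Church's Problem*. American Mathematical Society.

Sessa, M. I. 2002. Approximate reasoning by similarity-based SLD resolution. *Theoretical Computer Science* 275.

Tiuryn, J. and Wand, M. 1993. Type reconstruction with recursive types and atomic subtyping. In *TAPSOFT 1993*.

van Emde Boas, P. 1997. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*. Marcel Dekker.
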